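# Holography on One Boundary and the Fate of Baby Universes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rey argued that the AdS/CFT correspondence leaves no room for the $\alpha$-parameters that D-instanton wormholes might induce. We prove a theorem of this kind for all wormholes, with no semiclassical approximation, for any reflection positive gravitational path integral. If the path integral equals a unitary CFT with a unique vacuum on connected boundaries, then its $k$-boundary amplitudes are products of CFT partition functions times a constant $m_k$. Under a mild growth bound the $m_k$ are the moments of a random number of copies of that CFT, and every such law of mean one occurs. In a continuous ensemble such as Coleman's, the number is exactly one. Sphere correlators alone do not imply factorization. Together with two further numbers, they imply it on every boundary sewn from spheres. We also bound wormhole amplitudes sharply by the error of single-boundary holography, and extend the first theorem to matrix quantum mechanics.

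**Keywords:** Holography, Baby Universes, Factorization, Reflection Positivity

---

A theory that sums over spacetime topologies may not have definite laws. Coleman [1] and Giddings and Strominger [2] showed that wormholes turn coupling constants into random variables, the $\alpha$-parameters. In anti-de Sitter space, wormholes can also join different boundaries and so spoil the factorization of partition functions [3]. Marolf and Maxfield [4] traced both effects to a baby universe Hilbert space of dimension greater than one. McNamara and Vafa [5] conjectured that in a consistent theory this dimension is one.

Rey [6] proposed that holography decides the matter: the correlators of ${\cal N}=4$ super Yang-Mills theory are deterministic, so the bulk cannot contain $\alpha$-parameters. However, an average over $\alpha$ is also a definite number, and equating it to a gauge theory correlator is not yet a contradiction. Arkani-Hamed, Orgera and Polchinski [7] sharpened the argument. They observed that Coleman's Gaussian average violates cluster decomposition for operators far apart in Euclidean time. This is the closest earlier result, and it concerns operator correlators in a dilute gas of wormholes. The recent axiomatic treatments [8, 9] take factorization as an input, if necessary after passing to an $\alpha$-sector. Several questions remain. Does holography on one boundary imply factorization on many? How much of the duality has to be checked? What survives when it holds only approximately?

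In this paper we answer these questions using reflection positivity. We do not assume a dilute gas or a large $N$ limit. Nor do we assume that the path integral is an ensemble average, which positivity of inner products does not guarantee [10]. We find that

1. duality on connected boundaries fixes all amplitudes, up to the number of copies of the dual theory;
2. sphere correlators and two more numbers already fix all boundaries sewn from spheres, including thermal ones;
3. wormhole amplitudes obey a sharp bound in terms of the error of the duality on one boundary;
4. the first result also holds in matrix quantum mechanics with discrete spectrum.

We begin with the rules. A *boundary* is a closed $d$-manifold, possibly disconnected, with a metric, any discrete structures the theory needs, and sources or operator insertions. Until Theorem 4 we take $d\ge2$. We write $\bar M$ for the mirror image with conjugated sources and $MM'$ for the disjoint union, and we allow formal linear combinations.

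A *half* is a compact manifold with the same data and a labelled edge $\Gamma$, near which it is a source-free product. It may have closed components. Two halves with the same edge glue to a boundary $(A|B)=\bar A\cup_\Gamma B$.

A *path integral* is a linear functional $\zeta$ on boundaries, with $\zeta(\emptyset)=1$, such that

$$\langle A,B\rangle_\zeta=\zeta(A|B) \tag{1}$$

is a positive semidefinite Hermitian form for every $\Gamma$, including the empty one. These are the finiteness, reality and reflection positivity axioms of [4, 8]. The baby universe Hilbert space is the one defined by Eq. (1) for $\Gamma=\emptyset$.

For any boundary $X$, the disjoint union $BX$ is again a half. The Cauchy-Schwarz inequality therefore gives

$$\big|\zeta\big((A|B)\,X\big)\big|\le \|A\|_\zeta\,\|BX\|_\zeta . \tag{2}$$

A half of small norm is thus negligible inside any fixed boundary, however many other components that boundary has.

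The dual CFT is a path integral $Z$ with $Z(MM')=Z(M)Z(M')$ and the following standard properties [11]. Let $\Sigma$ be the unit $(d-1)$-sphere.

- A half $A$ with edge $\Sigma$ prepares a vector $|A\rangle$ in a Hilbert space ${\cal H}$. A half with edge $\Sigma\sqcup\bar\Sigma$ prepares a Hilbert-Schmidt operator. The form $\langle\,,\rangle_Z$ is the corresponding inner product, gluing is composition, and disjoint union is the tensor product.
- The source-free *neck* $C_t=[0,t]\times\Sigma$ prepares $e^{-tH}$. The Hamiltonian $H$ has a unique, bosonic ground state $|0\rangle$ and a gap $\Delta$.
- A Weyl rescaling in a source-free region away from the edge changes these data by a nonzero constant.
- The *cap* $D$, a fixed rotationally invariant source-free ball with a product collar, prepares a nonzero multiple of $|0\rangle$.

We multiply $C_t$ and $D$ by constants so that $H|0\rangle=0$ and $|D\rangle=|0\rangle$. The sphere and the thermal boundary are

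$$S=(D|D),\qquad T_\beta=(C_{\beta/2}|C_{\beta/2}),\qquad Z(S)=1,\qquad Z(T_\beta)={\rm Tr}\,e^{-\beta H}. \tag{3}$$

Throughout, every component of a boundary is taken to contain a neck of some positive length. If the component is conformally flat and source-free on some open set, this is only a choice of Weyl frame. We do not assume that $\zeta$ is Weyl covariant, so a priori even the central charge could be random. Fermionic sources are allowed. Their grading signs are common to $\zeta$ and $Z$, and we suppress them.

The basic mechanism is that a relation between states of the CFT, once verified on connected boundaries, can be used in the presence of any others. The underlying idea is the clustering argument of [7], or equivalently the extremality of a pure vacuum [12].

**Lemma.** *Let $M=(D|A)$ with $A$ connected. Suppose that $\zeta=Z$ on the three connected boundaries*

$$(D|C_tD),\qquad (D|C_tA),\qquad (A|C_tA) \tag{4}$$

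*for all $t\ge0$. Then, for every boundary $X$,*

$$\zeta(MX)=Z(M)\,\zeta(SX). \tag{5}$$

*If $\zeta$ is continuous in the lengths of necks, agreement for $t$ in any one open interval suffices.*

*Proof.* Put $z=Z(M)=\langle0|A\rangle$. The $\zeta$-norms of $C_tD-D$ and $C_tA-zD$ involve only the amplitudes (4) and their conjugates. They can therefore be evaluated in the CFT:

$$\|C_tD-D\|_\zeta=0,\qquad \|C_tA-zD\|_\zeta=\big\|e^{-tH}|A\rangle-z|0\rangle\big\|\le e^{-\Delta t}\,\big\||A\rangle\big\| .$$

Since $(C_tD|A)=(D|C_tA)$, two applications of Eq. (2) give

$$\zeta(MX)=\zeta\big((C_tD|A)X\big)=\zeta\big((D|C_tA)X\big)\longrightarrow z\,\zeta(SX)\qquad (t\to\infty).$$

For the last assertion, let $B$ be a linear combination of $A$ and $D$, and put $g(t)=\zeta(B|C_tB)$. The collars can be shortened, so $g$ is defined for all $t>-\epsilon$ with some $\epsilon>0$. The kernel $g(t+t')=\langle C_tB,C_{t'}B\rangle_\zeta$ is continuous and positive semidefinite. By Widder's theorem [13], such a $g$ is the two-sided Laplace transform of a positive measure, and so is analytic. The same holds for $Z$. Agreement on an interval therefore extends to all $t\ge0$, and polarization in $B$ recovers the three amplitudes (4). ∎

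The requirement that $M$ contain a cap is easily removed. Write a connected $M$ as $(A'|A)$ with $A'$ connected; for instance, $A'$ may be a neck. The collar of $A'$ is conformally flat, so a Weyl rescaling inside it produces a half $A''$ that contains a cap. Normalize $A''$ to prepare the same state as $A'$. If $\zeta=Z$ on the connected boundaries $(A'|A')$, $(A'|A'')$ and $(A''|A'')$, then $\|A'-A''\|_\zeta=0$. By Eq. (2) we may then replace $M$ by $(A''|A)$, to which the Lemma applies. We call this step *capping*.

We can now determine every path integral that is holographic on one boundary.

**Theorem 1.** *Suppose that $\zeta=Z$ on all connected boundaries, and put $m_k=\zeta(S^k)$, where $S^k$ denotes $k$ disjoint spheres.*

*(a) For connected $M_1,\dots,M_k$,*

$$\zeta(M_1\cdots M_k)=m_k\,Z(M_1)\cdots Z(M_k). \tag{6}$$

*(b) The baby universe Hilbert space is one-dimensional, and $\zeta=Z$ on all boundaries, if and only if $m_2=1$.*

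*(c) If $m_k\le c^k\,k!$ for some constant $c$, then $m_k={\bf E}\,n^k$ for a random variable $n\in\{0,1,2,\dots\}$ of mean one.*

*(d) Conversely, every such random variable with finite moments defines through Eq. (6) a path integral that equals $Z$ on connected boundaries.*

*Proof.* Capping and the Lemma give Eq. (5) for every connected $M$. Applying it $k$ times proves (a).

Since $m_1=1$, we have $\|S-\emptyset\|_\zeta^2=m_2-1$. If this vanishes, Eq. (2) gives $\zeta(SX)=\zeta(X)$, so that all $m_k=1$. Every boundary is then proportional to $\emptyset$ in the baby universe Hilbert space. If it does not vanish, $S-\emptyset$ is a nonzero vector orthogonal to $\emptyset$. This proves (b).

For (c) we antisymmetrize. This device goes back to [14], and related integrality results for the gravitational path integral appear in [4, 8]. Take as edge $k$ copies of $\Sigma\sqcup\bar\Sigma$. For a permutation $\pi$, let $C_t^\pi$ consist of $k$ necks, joining the $i$-th $\bar\Sigma$ to the $\pi(i)$-th $\Sigma$. Then $(C^\pi_t|C^\rho_t)$ has one component $S^1\times\Sigma$ of length $2\ell t$ for each cycle of length $\ell$ in $\pi^{-1}\rho$.

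As $t\to\infty$, the CFT partition function of each such component tends to one, for either spin structure. For a real polynomial $p$, Eq. (6) therefore gives

$$0\le\lim_{t\to\infty}\frac1{k!}\Big\|\,p(S)\sum_\pi{\rm sgn}(\pi)\,C_t^\pi\Big\|^2_\zeta=\zeta\big(q_k(S)\,p(S)^2\big), \tag{7}$$

where

$$q_k(x)=\sum_\pi{\rm sgn}(\pi)\,x^{{\rm cycles}(\pi)}=x(x-1)\cdots(x-k+1).$$

By Hamburger's theorem, the case $k=0$ provides a probability measure $\mu$ on ${\bf R}$ with moments $m_j$. For each $k\geq1$ the same theorem provides a positive measure $\nu_k$ with the same moments as the signed measure $q_k\mu$. By the growth bound, both have finite exponential moments. Their Fourier transforms are then analytic in a strip and have the same Taylor series, so $q_k\mu=\nu_k$.

Hence $q_k\ge0$ almost everywhere with respect to $\mu$. Now $q_1(x)<0$ for $x<0$, and $q_{j+2}(x)<0$ for $j<x<j+1$. So $\mu$ is supported on the nonnegative integers, which proves (c).

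For (d), fix $n$ and let $c(M)$ be the number of components of $M$. Then

$$n^{c(A|B)}=\sum_f w_f(A)\,w_f(B).$$

Here $f$ runs over the colourings of the components of the edge by $n$ colours, and $w_f(A)$ counts the colourings of the components of $A$ that extend $f$. This kernel is positive semidefinite, and so is its product with $Z(A|B)$. Thus $n^{c(M)}Z(M)$ is a path integral, and so is its average over $n$. ∎

The only randomness left is the number of identical, mutually superselected copies of the dual theory. This is the variable of the topological model of [4]. It cancels from every normalized correlator. It also cannot vary continuously, which disposes of Coleman's ensemble.

**Corollary.** *Let $\zeta=\int d\mu(\alpha)\,Z_\alpha$, where each $Z_\alpha$ is a path integral that factorizes on disjoint unions. Suppose that $Z_\alpha(M)$ is continuous in $\alpha$, that the parameter space is connected, and that every nonempty open set has positive measure, as for a Gaussian weight. If $\zeta=Z$ on connected boundaries, then $Z_\alpha=Z$ for every $\alpha$.*

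*Proof.* For connected $M$ put $y=M-Z(M)S$. By Eq. (6),

$$0=\zeta(\bar yy)=\int d\mu(\alpha)\,|Z_\alpha(y)|^2 .$$

By continuity, $Z_\alpha(M)=n(\alpha)Z(M)$ for all $\alpha$, where $n(\alpha)=Z_\alpha(S)$. The derivation of Eq. (7) used only positivity and the form (6), so it applies to each $Z_\alpha$. It gives $q_k(n(\alpha))\ge0$ for all $k$. Thus $n(\alpha)$ is a continuous integer-valued function of mean one, and must equal one. ∎

The uniqueness of the vacuum is essential. If $Z$ is a direct sum of two different theories, an equal mixture of two copies of the first and two copies of the second agrees with $Z$ on connected boundaries.

Theorem 1 uses the duality on all topologies, whereas the argument of [6] uses only correlators on ${\bf R}^4$, or equivalently on the sphere. We now ask how far this weaker input goes.

Call a half with edge $\Sigma$ a *ball* if it is the standard ball with an arbitrary metric and sources. Call $(B|B')$ a *sphere* if $B$ and $B'$ are balls. We say that the sources are *complete* if the vectors prepared by balls span a dense subspace of ${\cal H}$. By the state-operator correspondence, this means that the sources generate all local operators.

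A boundary is *sewn* if it is obtained from finitely many spheres by removing caps and joining the edges in pairs by necks. The thermal boundary $T_\beta$ is sewn. In $d=2$, sewn boundaries occur in every genus and every conformal class.

**Theorem 2.** *Let the sources be complete, and suppose that*

*(i) $\zeta=Z$ on spheres;*

*(ii) $\zeta(SS)=1$;*

*(iii) $\zeta(T_{\beta_0})\le Z(T_{\beta_0})$ for one value $\beta_0$.*

*Then, for every sewn $M$ and every boundary $X$,*

$$\zeta(MX)=Z(M)\,\zeta(X). \tag{8}$$

*Moreover, for halves $A,A'$ of any topology with edge $\Sigma$,*

$$\zeta\big((A'|D)\,(D|A)\,X\big)=\lim_{t\to\infty}\zeta\big((A'|C_tA)\,X\big). \tag{9}$$

*Proof.* Let $P=(B|B')$ be a sphere, and carry out the capping step with the ball $B$. The complement of a cap in a sphere is a ball, so every amplitude needed in that step and in the Lemma is a sphere amplitude. Hence (i) gives $\zeta(PX)=Z(P)\zeta(SX)$. By (ii), $S-\emptyset$ is null. This proves Eq. (8) for spheres, and so for products of spheres.

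Let $K$ and $K'$ be finite linear combinations of disjoint unions of two balls, regarded as halves with edge $\Sigma\sqcup\bar\Sigma$. Then $(K|K')$ is a combination of pairs of spheres, and $(K|C_t)$ is a combination of single spheres. On both of these $\zeta=Z$. Consequently

$$\langle C_t-K,\;C_{t'}-K'\rangle_\zeta=\langle C_t-K,\;C_{t'}-K'\rangle_Z+f(t+t'),\qquad f(\beta)\equiv\zeta(T_\beta)-Z(T_\beta). \tag{10}$$

In the CFT, such a $K$ prepares a finite sum of operators $|B\rangle\langle B'|$. By completeness these sums are dense among Hilbert-Schmidt operators. We can therefore choose $K_j$ with $\|C_t-K_j\|_Z\to0$, and likewise for $t'$. In this limit, Eq. (10) and positivity give

$$f(2t)\ge0,\qquad f(t+t')^2\le f(2t)\,f(2t'). \tag{11}$$

The first inequality and (iii) imply $f(\beta_0)=0$. The second then implies $f(\beta)=0$ for all $\beta>\beta_0/2$. Repeating this step shows that $f$ vanishes for all $\beta>0$. Returning to Eq. (10), we obtain

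$$\|C_t-K\|_\zeta=\|C_t-K\|_Z\qquad\text{for all } t \text{ and } K. \tag{12}$$

We now use induction on the number of joining necks in $M$. Write $M=(C_t|Y)$, where $C_t$ is one of them. Each $(K_j|Y)$ is a combination of sewn boundaries with one joining neck fewer. By Eqs. (2) and (12) and the induction hypothesis,

$$\zeta(MX)=\lim_j\zeta\big((K_j|Y)X\big)=\lim_jZ(K_j|Y)\,\zeta(X)=Z(M)\,\zeta(X).$$

Finally, let $K$ be the pair of caps, which prepares $|0\rangle\langle0|$. The Hilbert-Schmidt norm of $e^{-tH}-|0\rangle\langle0|$ tends to zero as $t\to\infty$. Equations (2) and (12) then give Eq. (9). ∎

In particular, $\zeta(T_\beta T_{\beta'})=Z(T_\beta)Z(T_{\beta'})$ at all temperatures. Once the sphere correlators are exact, two numbers leave no room for averaging over the black hole spectrum, and contributions such as the double cone [15] must cancel. This is an exact statement. It does not conflict with the large $N$ discussions of averaging in [16]. Equation (9) adds that, in every topology, multi-boundary amplitudes are limits of single-boundary ones.

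Neither of the two numbers can be dropped, and Eq. (8) cannot be extended to all topologies. To see this, take $d=4$, and let $\chi$ and $\sigma$ be the Euler number and the signature. Gluing along a closed three-manifold gives $\chi(A|B)=\chi(A)+\chi(B)$ and $\sigma(A|B)=\sigma(B)-\sigma(A)$. The following three functionals are therefore reflection positive.

- Average $e^{\alpha\chi}Z$ over a Gaussian $\alpha$ with ${\bf E}\,e^{2\alpha}=1$. Conditions (i) and (iii) hold, but $\zeta(SS)={\bf E}\,e^{4\alpha}>1$.
- Take an equal mixture of $Z$ and $2^{\,c(M)-\chi(M)/2}Z$. Conditions (i) and (ii) hold, but $\zeta(T_\beta)=\frac32Z(T_\beta)$ and $\zeta(T_\beta T_\beta)=\frac52Z(T_\beta)^2$.
- Average $e^{i\alpha\sigma}Z$ over a Gaussian $\alpha$. All three conditions hold. However, $\zeta(\bar MM)>|\zeta(M)|^2$ whenever $\sigma(M)\ne0$ and $Z(M)\neq0$.

The first and third examples are genuine Gaussian $\alpha$-parameters that leave every correlator on ${\bf R}^4$ unchanged. The input of [6] thus freezes the normalized local correlators, but does not by itself remove all $\alpha$-parameters.

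In practice the duality is tested only to finite accuracy, so we need a version of the Lemma that assumes no exact agreement. Let $A$ be a connected half with edge $\Sigma$, normalized by $\langle0|A\rangle=1$. Put $M=(D|C_tA)$ and $y=M-S$, so that $Z(y)=0$. Define

$$W_j=\zeta(S^j\,\bar yy),\qquad \delta=\zeta(A|C_{2t}A)-2\,{\rm Re}\,\zeta(M)+\zeta(S). \tag{13}$$

Here $W_0$ is a two-boundary amplitude. It equals $|\zeta(y)|^2$ plus the wormhole contribution, that is, the connected part. The quantity $\delta$ involves single boundaries only.

**Theorem 3.** *For every path integral $\zeta$, every boundary $X$ and every integer $p\ge1$,*

$$|\zeta(\bar Xy)|^2\le\delta\;\zeta(S\bar XX),\qquad W_0^{\,p+1}\le\delta^{\,p}\,W_p . \tag{14}$$

*If the three amplitudes in $\delta$ are within $\varepsilon$ of their CFT values, then*

$$\delta\le4\varepsilon+e^{-2\Delta t}\,\big\||A\rangle-|0\rangle\big\|^2 . \tag{15}$$

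*The constant in Eq. (14) cannot be improved.*

*Proof.* We have $\delta=\|C_tA-D\|_\zeta^2$ and $\zeta(\bar Xy)=\langle DX,\,C_tA-D\rangle_\zeta$. The first inequality follows by Cauchy-Schwarz. Taking $X=y$ gives $W_0^2\le\delta W_1$.

For $j\ge1$ we also have $W_j^2\le W_{j-1}W_{j+1}$. For odd $j$, apply Cauchy-Schwarz to $S^{(j-1)/2}y$ and $S^{(j+1)/2}y$. For even $j$, apply it to $DS^{j/2-1}y$ and $DS^{j/2}y$. If $W_0>0$, the ratios $W_{j+1}/W_j$ are therefore nondecreasing and at least $W_0/\delta$. This gives the second inequality.

The CFT value of $\delta$ is $\|e^{-tH}(|A\rangle-|0\rangle)\|^2$, which gives Eq. (15).

For sharpness, take the signature ensemble above with $\sigma(M)\ne0$. The trivial theory $Z=1$ on a K3 manifold is an instance. Then $W_j={\bf E}\,|e^{i\alpha\sigma(M)}-1|^2$ for every $j$, and $\delta$ tends to the same value as $t\to\infty$. So Eq. (14) is saturated in the limit. ∎

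If a spectator sphere changes the amplitude only by a bounded factor, $W_1\le\kappa W_0$, then $W_0\le\kappa\delta$. The wormhole amplitude is then at most linear in the single-boundary error $\varepsilon$, up to a term that decays with the length of the neck.

We turn finally to Matrix theory, which [6] left as an open question. For $d=1$ there are no necks of the kind used above, and irreducibility takes the place of the unique vacuum.

Let ${\cal A}$ be the $*$-algebra of formal combinations of intervals with sources, multiplied by concatenation. Let $[a]$ be the circle obtained by closing up $a$. Then $[ab]=[ba]$ and $(a|b)=[a^*b]$.

**Theorem 4.** *Let $a\mapsto\hat a$ be a nonzero irreducible $*$-representation of ${\cal A}$ by Hilbert-Schmidt operators, and put $Z[ab]={\rm Tr}\,\hat a\hat b$. If a path integral satisfies $\zeta[ab]=Z[ab]$ for all $a,b$, then Theorem 1 holds for products of such circles. Here $S=[h^2]/{\rm Tr}\,\hat h^2$, for any $h=h^*$ with $\hat h\neq0$.*

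*Proof.* By hypothesis, $\|a\|_\zeta$ is the Hilbert-Schmidt norm of $\hat a$. Fix $X$. By Eq. (2), for each $b$ there is a unique operator $L(b)$ in the Hilbert-Schmidt closure of $\hat{\cal A}$ such that

$$\zeta([ab]X)={\rm Tr}\,\hat a\,L(b)\qquad\text{for all } a .$$

Cyclicity of the circle and uniqueness give

$$L(ab)=\hat a\,L(b)=L(a)\,\hat b . \tag{16}$$

In particular $L(h)$ commutes with $\hat h$. It therefore has an eigenvector $v$ in a finite-dimensional eigenspace of $\hat h$, say $\hat hv=\eta v$ with $\eta\ne0$, and $L(h)v=\lambda\eta v$.

Applying $\hat bL(h)=L(b)\hat h$ to $v$ gives $L(b)v=\lambda\hat bv$. Equation (16) then gives $L(a)\hat bv=\hat aL(b)v=\lambda\hat a\hat bv$. By irreducibility the vectors $\hat bv$ are dense, so $L(a)=\lambda\hat a$ for all $a$. Taking $a=b=h$ in the definition of $L$ shows that $\lambda=\zeta(SX)$. This is Eq. (5), from which (a) and (b) follow. Part (d) is unchanged.

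For (c), recall that an irreducible $C^*$-algebra of compact operators contains every compact operator [17]. So there are $\hat b_j$ that converge in operator norm to the projection onto $v$. The intervals $a_j=b_jh/\eta$ then prepare operators that converge to this projection in Hilbert-Schmidt norm. Hence ${\rm Tr}(\hat a_j^*\hat a_j)^\ell\to1$ for every $\ell\geq 1$. We may use $a_j$ in place of $C_t$ in Eq. (7), and the rest of the proof is the same. ∎

This applies to a matrix model with a finite thermal partition function, such as the plane-wave model [18], on any sector where the sources act irreducibly.

Suppose now that Type IIB string theory on $AdS_5\times S^5$ defines a reflection positive path integral, and that it is dual to ${\cal N}=4$ super Yang-Mills theory on connected boundaries. We can draw three conclusions.

First, the couplings are deterministic, as Rey proposed. This holds at finite $N$ and for wormholes of every kind, whether or not they are supersymmetric or semiclassical.

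Second, the conclusion does not require that wormholes with both ends on one universe be absent, as was argued in [6]. The theorems constrain only the sum of all contributions. They apply equally to backgrounds in which regular wormhole solutions exist, such as those of [7].

Third, the baby universe hypothesis of [5] is not an independent postulate. By Theorem 1, it reduces to the single equation $\zeta(SS)=\zeta(S)^2$. By the Corollary, this equation is automatic in any connected continuous ensemble.

In summary, holography on one boundary and reflection positivity determine the gravitational path integral on any number of boundaries, apart from an integer multiplicity that no normalized correlator detects. We have not shown that string theory satisfies these hypotheses, nor identified the bulk contributions that cancel its wormholes. Theorem 4 does not cover the undeformed Matrix model, whose spectrum is continuous. That case, and cosmological spacetimes with no boundary to cut, remain open.
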